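\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumerate}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calT}{\mathcal{T}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
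{\sc\Large A Berry--Esseen Theorem for Fleming--Viot Particle Systems with Arbitrary Killing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{abstract}
\noindent A Fleming--Viot particle system estimates the survival probability of a killed Markov process, and its law given survival, by restarting each killed particle from a surviving one. Its fluctuations at a fixed time are known to be Gaussian for bounded test functions, provided that the system does not explode and that particles never jump or die together. We remove these hypotheses and obtain the optimal rate of convergence. For every killed Markov process, the Central Limit Theorem holds for a test function if and only if it is square integrable. The Kolmogorov distance to the Gaussian limit obeys the same bound as for independent variables, up to a factor that depends only on the survival probability. In particular, it is of order $N^{-1/2}$ for $N$ particles under a third moment condition. The proof uses Stein's method.
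\end{abstract}

\tableofcontents

\section{Introduction}

Consider a Markov process $X=(X_t)_{t\ge0}$ which moves in a set $F$ until a random time $\tau_\partial$, when it is sent for good to a cemetery point $\partial$. Fix a horizon $T>0$ and an initial distribution $\eta_0$ on $F$. We wish to compute
\[
p_T:=\P(\tau_\partial>T)\qquad\text{and}\qquad \eta_T:=\mathcal L(X_T\mid\tau_\partial>T).
\]
Out of $N$ independent copies of $X$, only about $Np_T$ reach time $T$, so plain Monte Carlo is wasteful when survival is rare. The particle system of Burdzy, Ho{\l}yst, Ingerman and March \cite{BHIM} keeps the sample size constant by recycling killed particles. We define it in a form that allows several particles to be killed at once, with the rule used for ties in splitting algorithms \cite{BGGLR}.

\begin{Def}[Fleming--Viot particle system]\label{def:FV}
For $N\ge2$, the system $(X^1_t,\dots,X^N_t)$ is built as follows.
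\begin{itemize}
\item Initialization: $X^1_0,\dots,X^N_0$ are independent with law $\eta_0$.
\item Motion: the particles follow independent copies of $X$ until at least one is killed. We call $\tau_j$ the $j$-th time in $[0,T]$ at which this happens, and $k_j$ the number of particles killed at $\tau_j$.
\item Branching: if $k_j<N$, each killed particle independently takes the state of a uniformly chosen survivor, and the motion resumes. If $k_j=N$, all particles stay at $\partial$.
\end{itemize}
The system \emph{fails} if some $k_j$ equals $N$ (extinction), or if there are infinitely many $\tau_j$ (explosion).
\end{Def}

The associated estimators are
\[
p^N_t:=\prod_{j:\,\tau_j\le t}\Big(1-\frac{k_j}N\Big)\qquad\text{and}\qquad \eta^N_T:=\frac1N\sum_{i=1}^N\delta_{X^i_T}.
\]
Failure is the event $\{p^N_T=0\}$, and on it we put $\eta^N_T:=0$. If the killing time is atomless from every starting point, all $k_j$ equal $1$, and these are the usual system and estimators.\medskip

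Villemonais \cite{V} proved consistency for general non-explosive systems. C\'erou, Delyon, Guyader and Rousset proved a Central Limit Theorem (CLT), first for soft killing \cite{CDGRsoft} and then in a setting that includes hard killing \cite{CDGR}. The latter result is our starting point. It concerns bounded test functions and gives no rate. It assumes that the system never explodes, and it requires regularity conditions which prevent two particles from jumping or dying together. It was subsequently applied to Adaptive Multilevel Splitting \cite{CDGRams} and extended to synchronized branchings \cite{CGR}. Non-explosion is a real restriction: it can fail for diffusions with a strong drift \cite{BBP} and, as Lin and Lu recently showed \cite{LL}, for Brownian motion in a bounded domain.

Other related results are a stationary CLT on finite spaces \cite{LPR}, and time-uniform weak error bounds for Brownian particles in a smooth domain \cite{CCJS}. The closest Berry--Esseen theorem is due to Del Moral and Tindel \cite{DT}. It deals with discrete time, bounded test functions and potentials bounded away from zero. We know of no such theorem for hard killing.\medskip

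In this paper we prove a single inequality, Theorem~\ref{main}, valid for every killed Markov process and every square integrable test function. It contains the CLT of \cite{CDGR} without any of its hypotheses, and it gives the optimal rate $N^{-1/2}$ under a third moment. We also show that square integrability is necessary for the CLT.\medskip

Section~\ref{sec:results} states the results and discusses two examples. They are proved in Section~\ref{sec:proof}. Classical inequalities and two technical proofs are placed in Section~\ref{sec:app}.

\section{Main result}\label{sec:results}

\subsection{Notation and assumptions}

The set $F$ is a Borel subset of a Polish space, to which $\partial$ is added as an isolated point. The process $X$ is c\`adl\`ag in that space, time-homogeneous and Markov, and its law $\P_x$ depends measurably on the starting point $x$. We have $X_t=\partial$ exactly when $t\ge\tau_\partial$. Test functions are measurable functions on $F$, extended by $\ph(\partial)=0$. We write $\Var_\eta(\ph)$ for the variance of $\ph$ under $\eta$, and
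\[
Q^t\ph(x):=\E_x[\ph(X_t)],\qquad \gamma_t:=\eta_0Q^t=p_t\eta_t,\qquad \gamma^N_T:=p^N_T\eta^N_T .
\]
Our only assumption is
\[
0<p_T<1 .
\]
If $p_T=1$, no particle is killed and the classical theory of independent variables applies.

The function $t\mapsto p_t$ is right-continuous and may have jumps. Integrals against $dp_t$ are taken over $(0,T]$. Failure need not be excluded by assumption, because it is always exponentially unlikely.

\begin{Pro}\label{pro:wellposed}
The system fails with probability at most $(1-p_T)^N$. For every $\ph\in L^2(\eta_T)$,
\[
\E[\gamma^N_T(\ph)]=\gamma_T(\ph)\qquad\text{and}\qquad \Var\big(\gamma^N_T(\ph)\big)\le\frac{2\gamma_T(\ph^2)}N .
\]
\end{Pro}

\subsection{Main result}

For $\ph\in L^2(\eta_T)$, define $\sigma_T(\ph)\ge0$ by
\begin{multline}\label{eq:sigma}
\sigma^2_T(\ph):=p_T^2\,\Var_{\eta_T}(\ph)-\gamma_T(\ph)^2\int\frac{dp_t}{p_t}\\
-\int\Big(1+\frac{p_t}{p_{t^-}}\Big)\Var_{\eta_t}(Q^{T-t}\ph)\,p_t\,dp_t .
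\end{multline}
When $t\mapsto p_t$ is continuous, this is the variance found in \cite{CDGR}. If $\ph\neq0$ in $L^2(\eta_T)$, put $\widetilde\ph:=\ph/\eta_T(\ph^2)^{1/2}$ and
\[
L_N(\ph):=\eta_T\Big(\widetilde\ph^{\,2}\min\big(1,|\widetilde\ph|/\sqrt N\big)\Big).
\]
This is the quantity that governs the Berry--Esseen inequality for independent variables, in the form of Osipov \cite{O} and Feller \cite{Fe}. Finally, $\Phi$ is the standard normal distribution function, and
\[
d_K(Y;\sigma):=\sup_{z\in\R}|\P(Y\le z)-\Phi(z/\sigma)|.
\]

\begin{The}\label{main}
There is a constant $C$, depending only on $p_T$, such that for every $N\ge2$ and every nonzero $\ph\in L^2(\eta_T)$,
\[
d_K\Big(\sqrt N\big(\gamma^N_T(\ph)-\gamma_T(\ph)\big);\,\sigma_T(\ph)\Big)\le C\,L_N(\ph).
\]
In particular, if $\ph\in L^{2+\kappa}(\eta_T)$ with $0<\kappa\le1$, the distance is at most $C\,\eta_T(|\widetilde\ph|^{2+\kappa})\,N^{-\kappa/2}$.
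\end{The}

Since $L_N(\ph)\to0$ by dominated convergence, the CLT follows. It has a converse.

\begin{Cor}\label{cor:clt}
If $\ph\in L^2(\eta_T)$, then
\[
\sqrt N\big(\gamma^N_T(\ph)-\gamma_T(\ph)\big)\xrightarrow[N\to\infty]{\mathcal D}\mathcal N(0,\sigma_T^2(\ph)).
\]
If $\ph:F\to\R$ is measurable and $\eta_T(\ph^2)=\infty$, then $\sqrt N(\gamma^N_T(\ph)-y_N)$ is not tight for any real sequence $(y_N)$.
\end{Cor}

The two estimators of the introduction satisfy bounds of the same form.

\begin{Cor}\label{cor:eta}
There is a constant $C$, depending only on $p_T$, such that
\[
d_K\Big(\sqrt N(p^N_T-p_T);\,\sigma_T(\un_F)\Big)\le\frac C{\sqrt N}
\]
and, whenever $\ph\in L^2(\eta_T)$ and $\bar\ph:=\ph-\eta_T(\ph)$ is nonzero in $L^2(\eta_T)$,
\[
d_K\Big(\sqrt N\big(\eta^N_T(\ph)-\eta_T(\ph)\big);\,\sigma_T(\bar\ph)/p_T\Big)\le C\,L_N(\bar\ph).
\]
\end{Cor}

\begin{Rem}[Optimality]
Take any process, and $\ph=\un_A$ with $a:=\eta_T(A)\in(0,1)$. Then $L_N(\bar\ph)\le\min(1,(Na(1-a))^{-1/2})$. On the other hand, $N\eta^N_T(A)$ is an integer. By \eqref{eq:sigmabounds} below, the standardized estimator therefore lives on a lattice with span of order $(Na(1-a))^{-1/2}$. Its distribution function is constant between lattice points, so the second bound of Corollary~\ref{cor:eta} is attained up to a factor depending only on $p_T$. The first bound is also attained when all $k_j$ equal $1$, since the nonzero values of $p^N_T$ are then powers of $1-1/N$.
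\end{Rem}

\begin{Rem}[The constant]
If killing occurs only at time $T$, then $Np^N_T$ is binomial, so $C$ must blow up as $p_T$ tends to $0$ or $1$. We do not determine the best dependence on $p_T$, and we claim no uniformity as $T\to\infty$.
\end{Rem}

\subsection{Examples: rough obstacles and discrete time}

Let $X$ be Brownian motion killed on leaving a bounded open set $F\subset\R^d$. Then $0<p_T<1$, so all the results above apply, whatever the boundary of $F$. This includes the domains of \cite{LL}, in which a particle system explodes with positive probability. The same holds for any Markov diffusion with $0<p_T<1$, without ellipticity or Feller property.

Next, let $(Y_n)$ be a killed Markov chain, and put $X_t=(t,Y_{\lfloor t\rfloor})$ while the chain is alive. Definition~\ref{def:FV} becomes the genetic algorithm with indicator potentials in which only killed particles are resampled. These potentials vanish, so \cite{DT} does not apply. Theorem~\ref{main} does, and its constant depends on the number of steps only through $p_T$.

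\section{Proof}\label{sec:proof}

\subsection{Overview}

We write $p=p_T$. The letters $C$, $c$ and the symbol $O(\cdot)$ refer to positive constants that depend only on $p$, and $C_r$ may also depend on an exponent $r$. Put
\[
m:=\gamma_T(\ph),\qquad\mu:=\eta_T(\ph),\qquad f_t:=Q^{T-t}\ph,\qquad u_t:=Q^{T-t}\un_F,
\]
and
\[
h_t:=1-\frac{p_t}{p_{t^-}}\in[0,1-p],\qquad \Lambda:=-\int\frac{dp_t}{p_{t^-}} .
\]
Since $\gamma_t(f_t^2)=p_t\Var_{\eta_t}(f_t)+m^2/p_t$, formula \eqref{eq:sigma} can be rewritten as
\begin{equation}\label{eq:sigma2}
\sigma_T^2(\ph)=p\,\gamma_T(\ph^2)-(1+\Lambda)m^2+\calJ,\qquad \calJ:=-\int(2-h_t)\gamma_t(f_t^2)\,dp_t .
\end{equation}
From \eqref{eq:sigma}, \eqref{eq:sigma2} and $\gamma_t(f_t^2)\le\gamma_T(\ph^2)$, we get
\begin{equation}\label{eq:sigmabounds}
p^2(1-p)\,\eta_T(\ph^2)\le\sigma_T^2(\ph)\le2\gamma_T(\ph^2).
\end{equation}
A truncation, carried out in Section~\ref{sec:end}, reduces Theorem~\ref{main} to the next statement.

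\begin{Pro}\label{pro:reduced}
Suppose that
\begin{equation}\label{eq:H}
|\ph|\le\sqrt N\qquad\text{and}\qquad\tfrac12\le\eta_T(\ph^2)\le1,
\end{equation}
and let $\beta:=\eta_T(|\ph|^3)$. Then
\[
d_K\big(\sqrt N(\gamma^N_T(\ph)-m);\sigma_T(\ph)\big)\le C\beta/\sqrt N.
\]
\end{Pro}

Unlike \cite{CDGR}, we do not use a martingale CLT. Martingales serve only to control failure and to compute moments. We realize the system as a function of $N$ independent inputs, one for each particle, and show that a particle depends on a small random cluster of inputs. Constructions of this kind were used for Markov chains with bounded rates in \cite{FM}. Resampling a cluster gives a Stein coupling in the sense of \cite{CR}, and we resample a second time as in \cite{BKR}. As in \cite{CS}, the optimal rate then rests on an anti-concentration inequality. We derive it from the many pairs of particles that interact with no other particle.

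\subsection{Martingales and well-posedness}

We observe the system at its killing times. Put $\theta_0=0$. If $\tau_j$ exists, put $\theta_j=\tau_j$ and $\rho_j=k_j/N$. Otherwise put $\theta_j=T$ and $\rho_j=0$. Let
\[
\pi_j:=(1-\rho_1)\cdots(1-\rho_j),\qquad\text{so that}\qquad\sum_j\rho_j\pi_{j-1}=1-p^N_T\le1.
\]
Denote by $x^{i-}_j$ the state of particle $i$ at time $\theta_j$ before the branching, so that killed particles are at $\partial$, and by $x^i_j$ its state after the branching. The corresponding $\sigma$-fields are $\calF_{j-1}\subset\calF_j^-\subset\calF_j$.

For a bounded test function $g$, write $g_t=Q^{T-t}g$. By Lemma~\ref{lem:markov}, for distinct labels $i_1,\dots,i_r$ and bounded $g^1,\dots,g^r$,
\begin{equation}\label{eq:motion}
\E\Big[\prod_{s=1}^r g^s_{\theta_j}(x^{i_s-}_j)\,\Big|\,\calF_{j-1}\Big]=\prod_{s=1}^r g^s_{\theta_{j-1}}(x^{i_s}_{j-1}).
\end{equation}
Following \cite{V,CDGR}, define
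\[
M_j^-(g):=\frac{\pi_{j-1}}N\sum_ig_{\theta_j}(x^{i-}_j),\qquad M_j(g):=\frac{\pi_j}N\sum_ig_{\theta_j}(x^i_j).
\]

\begin{Lem}\label{lem:mart}
The sequence $M_0(g),M_1^-(g),M_1(g),\dots$ is a bounded martingale with limit $\gamma^N_T(g)$. In particular $\E[\gamma^N_T(g)]=\gamma_T(g)$, and $\E[p^N_t]=p_t$ for all $t\le T$.
\end{Lem}

\begin{proof}
The motion steps are covered by \eqref{eq:motion}. A branching multiplies the sum by $1/(1-\rho_j)$ on average, and the weight by $1-\rho_j$. At an extinction both terms are $0$. On the event of failure, $\pi_j\to0$. Otherwise the sequence is eventually equal to $\gamma^N_T(g)$. For the last claim, take $g=\un_F$ and the horizon $t$.
\end{proof}

\begin{Lem}\label{lem:good}
Let $\Omega_0:=\{M^-_j(\un_F)\ge p/2\text{ for all }j\ge1\}$. Then $\P(\Omega_0^c)\le e^{-Np/12}$, and $p^N_T\ge p/2$ on $\Omega_0$. Moreover $\P(p^N_T=0)\le(1-p)^N$.
\end{Lem}

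\begin{proof}
Fix $\lambda>0$, put $\vartheta_j=\lambda\pi_j/(1+\lambda\pi_j)$, and define
\[
\Pi_j^-=\prod_i\big(1-\vartheta_{j-1}u_{\theta_j}(x^{i-}_j)\big),\qquad\Pi_j=\prod_i\big(1-\vartheta_ju_{\theta_j}(x^i_j)\big).
\]
By \eqref{eq:motion}, $\E[\Pi_j^-|\calF_{j-1}]=\Pi_{j-1}$. Suppose that there are $n\ge1$ survivors at step $j$. Let $u^i$ be the values of $u_{\theta_j}$ at the survivors, and $\bar u$ their mean. Then
\begin{align*}
\frac{\E[\Pi_j|\calF_j^-]}{\Pi_j^-}&=(1-\vartheta_j\bar u)^{N-n}\prod_{i\text{ survivor}}\frac{1-\vartheta_ju^i}{1-\vartheta_{j-1}u^i}\\
&\le\exp\Big(\bar u\Big[n\,\frac{\vartheta_{j-1}-\vartheta_j}{1-\vartheta_{j-1}}-(N-n)\vartheta_j\Big]\Big)=1,
\end{align*}
because $\pi_j=\pi_{j-1}n/N$. If $n=0$, then $\Pi_j=\Pi_j^-=1$. We thus have a nonnegative supermartingale.

For $x\ge0$ and $v\in[0,1]$, convexity gives $1-xv/(1+x)\ge(1+x)^{-v}\ge e^{-xv}$. Hence $\Pi_j^-\ge\exp(-\lambda NM_j^-(\un_F))$, and the maximal inequality yields
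\[
\P\Big(\inf_jM_j^-(\un_F)\le a\Big)\le e^{\lambda Na}\Big(1-\frac{\lambda p}{1+\lambda}\Big)^N .
\]
Take $a=p/2$ and $\lambda=1/2$ for the first bound. Since $\pi_j\ge M_j^-(\un_F)$, we have $p^N_T\ge p/2$ on $\Omega_0$, and the infimum vanishes when $p_T^N=0$. The last bound follows by taking $a=0$ and $\lambda\to\infty$.
\end{proof}

\subsection{Second moment identities}

Here $\ph$ is bounded. Put
\[
\Gamma_j:=\frac{\pi_{j-1}}N\sum_if_{\theta_j}(x^{i-}_j)^2 .
\]
By Jensen's inequality, $\Gamma_j\le M^-_j(\ph^2)$. Since $\rho_j\pi_{j-1}$ is $\calF_j^-$-measurable, Lemma~\ref{lem:mart} gives
\begin{equation}\label{eq:sumM}
\E\sum_j\rho_j\pi_{j-1}M_j^-(\ph^2)=\E\big[(1-p^N_T)\gamma^N_T(\ph^2)\big]\le\gamma_T(\ph^2).
\end{equation}

\begin{Lem}\label{lem:second}
One has
\begin{multline}\label{eq:varid}
N\,\Var\big(\gamma^N_T(\ph)\big)=\E\big[p^N_T\gamma^N_T(\ph^2)\big]-m^2\\
+\E\sum_j(2-\rho_j)\rho_j\pi_{j-1}\Gamma_j-\E\sum_j\rho_jM_j^-(\ph)^2
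\end{multline}
and
\begin{equation}\label{eq:Jid}
\Big|\E\sum_j(2-h_{\theta_j})\rho_j\pi_{j-1}\Gamma_j-\calJ\Big|\le\frac{6\gamma_T(\ph^2)}N .
\end{equation}
\end{Lem}

\begin{proof}
Let $\Theta_t(x,y)$ be bounded, measurable, and zero if $x$ or $y$ equals $\partial$. Put
\[
R_j=\frac{\pi_j^2}{N^2}\sum_{i\ne l}\Theta_{\theta_j}(x^i_j,x^l_j),\qquad R_j^-=\frac{\pi_{j-1}^2}{N^2}\sum_{i\ne l}\Theta_{\theta_j}(x^{i-}_j,x^{l-}_j).
\]
Let $S_1=\sum_i\Theta_{\theta_j}(x^{i-}_j,x^{i-}_j)$ and $S_2=\sum_{i,l}\Theta_{\theta_j}(x^{i-}_j,x^{l-}_j)$. With $k$ killed particles and $n=N-k\ge1$ survivors, the sum in $R_j$ has conditional mean
\[
S_2-S_1+2k\frac{S_2}n+k(k-1)\frac{S_2}{n^2}=\frac{N^2-k}{n^2}S_2-S_1 .
\]
Therefore
\begin{equation}\label{eq:pair}
\E[R_j|\calF_j^-]-R_j^-=\frac{\rho_j\pi_{j-1}^2}{N^2}\Big((2-\rho_j)S_1-\frac{S_2}N\Big).
\end{equation}
This also holds if $n=0$, as both sides vanish.

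First take $\Theta_t(x,y)=f_t(x)f_t(y)$. The motion steps preserve $\E[R_j]$, by \eqref{eq:motion}. We have $\E[R_0]=(1-1/N)m^2$ and $R_j\to\gamma^N_T(\ph)^2-p^N_T\gamma^N_T(\ph^2)/N$. Summing \eqref{eq:pair} gives \eqref{eq:varid}.

Next take
\[
\Theta_t(x,y)=\E\big[(2-h_\zeta)f_\zeta(X'_\zeta)^2\un_{\zeta\le T}\big],
\]
where $X,X'$ are independent and start at time $t$ from $x,y\in F$, and $\zeta$ is the killing time of $X$. Then $\E[R_0]=(1-1/N)\calJ$. Also $R_j\to0$, since $\Theta_T=0$. Apply Lemma~\ref{lem:markov} to each pair $(i,l)$, distinguishing whether $i$ is killed at $\theta_j$. This gives
\[
R_{j-1}=\E\big[R_j^-+(2-h_{\theta_j})\rho_j\pi_{j-1}\Gamma_j\,\big|\,\calF_{j-1}\big].
\]
As $0\le\Theta_t(x,y)\le2Q^{T-t}(\ph^2)(y)$, the right side of \eqref{eq:pair} is at most $4\rho_j\pi_{j-1}M_j^-(\ph^2)/N$ in absolute value. Sum over $j$, and use \eqref{eq:sumM} and $\calJ\le2\gamma_T(\ph^2)$, to obtain \eqref{eq:Jid}.
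\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:wellposed}]
For bounded $\ph$, \eqref{eq:sumM} and \eqref{eq:varid} give
\[
N\Var(\gamma^N_T(\ph))\le\E[(2-p^N_T)\gamma^N_T(\ph^2)]\le2\gamma_T(\ph^2).
\]
The other claims are in Lemmas~\ref{lem:mart} and~\ref{lem:good}. Unbounded $\ph$ are handled by monotone convergence and Fatou's lemma.
\end{proof}

\subsection{A local construction of the system}\label{sec:local}

From here to the end of Section~\ref{sec:stein}, we assume \eqref{eq:H}. Note that $\beta\ge2^{-3/2}$ and $|\mu|\le1$. In proving Proposition~\ref{pro:reduced}, we may assume that $\beta/\sqrt N$ is smaller than any given constant $c$, and hence that $N$ is large.

The \emph{input} $\xi_i$ of label $i$ consists of \emph{addresses} $U_{i,1},U_{i,2},\dots$, uniform on $\{1,\dots,N\}\setminus\{i\}$, and \emph{noises} $\omega_{i,0},\omega_{i,1},\dots$, uniform on $[0,1]$. All these variables are independent. Fix measurable maps that turn a noise into a path with law $\P_{\eta_0}$, and a point $x$ together with a noise into a path with law $\P_x$ \cite[Lemma 3.22]{K}.

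The first life of label $i$ is the path generated by $\omega_{i,0}$. When a life of $i$ ends at a time $t\le T$, the label \emph{queries} its unused addresses in order, until it finds a label that is alive at time $t$ before the branching. If this is its $r$-th address, it starts a new life from the position of that label, using the noise $\omega_{i,r}$. By Lemma~\ref{lem:markov}, this realizes Definition~\ref{def:FV}. The construction is invariant in law under relabelling.

Each label carries a \emph{cluster} $B_i$, initially $\{i\}$, and a \emph{counter} $e_i$, initially $1$. When $i$ is killed, we add to $B_i$ the clusters of the labels it queries. We add to $e_i$ their counters, once for each query. Both updates use the values before the branching. Thus $|B_i|\le e_i$, and $i$ has made fewer than $e_i$ queries. The following estimate is proved in Section~\ref{sec:counters}.

\begin{Lem}\label{lem:counters}
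For every integer $r\ge1$ and every bounded $g\ge0$, the final counters satisfy
\[
\E\Big[\un_{\Omega_0}\sum_ie_i^r\,g(X^i_T)\Big]\le C_rN\gamma_T(g).
\]
\end{Lem}

In the \emph{capped system}, each label may use only its first $N$ addresses, and stays at $\partial$ if these do not suffice. This system has finitely many killings for every input array $\xi=(\xi_i)$. It coincides with the original system on $\Omega_1:=\Omega_0\cap\{\max_ie_i\le N\}$. By Lemma~\ref{lem:good} and Lemma~\ref{lem:counters} with $g=\un_F$,
\begin{equation}\label{eq:negl}
\P(\Omega_1^c)\le C_rN^{-r}\qquad\text{for every }r .
\end{equation}

The following notation refers to the capped system. Let $B_i$ be the final cluster of $i$, let $q_i\le N$ be its number of queries, and let $Y_i$ be the value of $\ph$ at its final state. Put
\[
b_i:=|B_i|,\qquad a^0_i:=1+q_i,\qquad a_i:=a_i^0+|Y_i| .
\]
Label $i$ is killed at most $a_i^0$ times. Let $\alpha_t$ be the fraction of labels killed at time $t$, and set
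\[
P:=\prod_{t\le T}(1-\alpha_t),\qquad S:=\sum_iY_i,\qquad G:=PS,\qquad Z:=\frac{G-Nm}{\sqrt N}.
\]
On $\Omega_1$ we have $P=p^N_T$ and $Z=\sqrt N(\gamma^N_T(\ph)-m)$. All these variables are bounded by a power of $N$. So Lemma~\ref{lem:counters} and \eqref{eq:negl} give, for every $r$,
\begin{equation}\label{eq:mom}
\E[(a_1^0b_1)^r]\le C_r,\qquad\E[a_1^2b_1^r]\le C_r,\qquad\E[a_1^3b_1^r]\le C_r\beta .
\end{equation}

\subsection{Sums over clusters}

The construction is local in the following sense.
\begin{quote}
(L) If $\xi'$ agrees with $\xi$ on $B_i(\xi)$, then label $i$ has the same \emph{history} (lives, queries and cluster) for $\xi'$ as for $\xi$.
\end{quote}
Indeed, induction over the killing times shows that, at every stage, the history of $i$ so far, including its current life, is the same for all arrays that agree with $\xi$ on its current cluster.

For a set $A$ of labels, define
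\[
\calT(A):=\{l:B_l\cap A\ne\emptyset\}\supset A,\qquad\Sigma(\xi,A):=\sum_{l\in\calT(A)}a_l,
\]
and define $\Sigma^0(\xi,A)$ in the same way with $a_l^0$. Suppose that $\xi$ and $\xi'$ agree outside $A$, and use primes for quantities computed from $\xi'$. By (L), the set $\calT(A)$ is the same for both arrays, and labels outside it have the same history. Put
\[
\Delta:=\Sigma(\xi,A)+\Sigma(\xi',A),\qquad\Delta^0:=\Sigma^0(\xi,A)+\Sigma^0(\xi',A)\le\Delta .
\]
Then
\begin{equation}\label{eq:lip}
|S-S'|\le\Delta,\qquad|P-P'|\le\sum_t|\alpha_t-\alpha'_t|\le\Delta^0/N .
\end{equation}

A random set $A=A(\xi)$ is a \emph{stopping set} if $A(\xi')=A(\xi)$ whenever $\xi'$ agrees with $\xi$ on $A(\xi)$. Deterministic sets, clusters and their unions are stopping sets. Let $\calF_A$ be generated by $A$ and $(\xi_i)_{i\in A}$. Let $\xi^A$ be obtained from $\xi$ by replacing the inputs in $A$ with those of a fresh independent copy of $\xi$. Each event $\{A=A_0\}$ depends only on $(\xi_i)_{i\in A_0}$. Hence
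\begin{equation}\label{eq:resample}
\xi^A\text{ has the law of }\xi\text{ and is independent of }\calF_A .
\end{equation}

Call a tuple of labels $(i_1,\dots,i_r)$, possibly with repetitions, \emph{connected} if the intersection graph of $B_{i_1},\dots,B_{i_r}$ is connected.

\begin{Lem}\label{lem:sums}
(a) Let $v_i$ be $a_ib_i$ for all $i$, or $a_i^0b_i$ for all $i$. For $r\ge2$,
\[
\frac1N\,\E\sum_{(i_1,\dots,i_r)\ \mathrm{connected}}v_{i_1}\cdots v_{i_r}\le C_r\,\E\big[v_1^rb_1^{r^2}\big].
\]
For $v_i=a_ib_i$, this is at most $C$ if $r=2$, and at most $C\beta$ if $r=3$.

(b) For a deterministic set $A$,
\begin{gather*}
\|\Sigma(\xi,A)\|_2\le C|A|,\qquad\|\Sigma(\xi,A)\|_3\le C\beta^{1/3}|A|,\\
\|\Sigma^0(\xi,A)\|_r\le C_r|A|.
\end{gather*}
\end{Lem}

\begin{proof}
For deterministic $A$, symmetry gives
\[
\E|\calT(A)|\le\sum_{j\in A}\sum_l\P(j\in B_l)=|A|\,\E[b_1].
\]
For a stopping set $A$, the set $\calT(A)$ can be computed from $\xi^A$. So \eqref{eq:resample} yields
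\begin{equation}\label{eq:touch}
\E\big[\,|\calT(A)|\;\big|\,\calF_A\big]\le C|A| .
\end{equation}
To prove (a), we use the inequality
\[
v_{i_1}\cdots v_{i_r}\le\sum_{s=1}^r\big(v_{i_s}b_{i_s}^r\big)^r\prod_{t=1}^rb_{i_t}^{-r}.
\]
A connected tuple can be reordered, starting from any position $s$, so that each cluster meets the union of the previous ones. Up to a factor $r!$, it therefore suffices to treat the term $s=1$, summed over tuples ordered in this way. Drop the factor $b_{i_r}^{-r}\le1$, and sum over $i_r$ conditionally on the stopping set $B_{i_1}\cup\dots\cup B_{i_{r-1}}$. By \eqref{eq:touch}, this costs a factor $Cr\,b_{i_1}\cdots b_{i_{r-1}}$, which uses one negative power of each remaining $b_{i_t}$. Repeat with $i_{r-1},\dots,i_2$. What remains is at most $C_r\sum_i\E[v_i^rb_i^{r^2}]$. The two special cases follow from \eqref{eq:mom}.

For (b), Minkowski's inequality reduces us to $A=\{j\}$. By symmetry,
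\[
\E[\Sigma(\xi,\{j\})^r]=\frac1N\E\sum_{j'}\Sigma(\xi,\{j'\})^r\le\frac1N\E\sum_{\mathrm{connected}}b_{i_1}a_{i_1}\cdots a_{i_r},
\]
and likewise for $\Sigma^0$. Now apply (a) and \eqref{eq:mom}.
\end{proof}

\subsection{Isolated pairs}

For labels $i\ne l$, put $\chi_{il}:=(\omega_{i,0},\omega_{i,1},\omega_{l,0})$. This triple drives the following experiment. Run the first lives of $i$ and $l$. If $i$ is killed while $l$ is alive, restart $i$ from the position of $l$ with the noise $\omega_{i,1}$. Call the triple \emph{admissible} if, during $[0,T]$, label $l$ is never killed and $i$ is killed at most once. The set $\calA\subset[0,1]^3$ of admissible triples does not depend on the labels. Its measure is at least $p^2$.

\begin{Def}
The ordered pair $(i,l)$ is \emph{isolated} if $U_{i,1}=l$, $\chi_{il}\in\calA$, and no label other than $i$ queries $i$ or $l$, or has $i$ or $l$ as its first address. The number of isolated pairs is denoted by $I$.
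\end{Def}

\begin{Lem}\label{lem:iso}
\begin{enumerate}[(a)]
\item Isolated pairs are disjoint. Replacing the triple of an isolated pair by another admissible triple changes neither the set of isolated pairs nor the history of any other label.
\item If $\xi$ and $\xi'$ agree outside $A$, at most $2\Delta^0$ pairs are isolated for one array but not for the other.
\item There is $c_0>0$, depending only on $p$, such that $\E[I]\ge2c_0N$ for large $N$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Two distinct isolated pairs $(i,l)$ and $(i',l')$ have $i\ne i'$. The condition on first addresses then gives $l'\notin\{i,l\}$ and $l\notin\{i',l'\}$, so the pairs are disjoint. The cluster of any other label avoids $\{i,l\}$, so its history is unchanged by (L). For every admissible triple, $l$ makes no query and $i$ queries at most $l$. Hence the set of isolated pairs is unchanged.

(b) Mark the labels of $\calT(A)$, their first addresses in $\xi'$, and the labels they query for $\xi'$. At most $2\Sigma^0(\xi',A)$ labels are marked. A pair that is isolated for $\xi$ and has no marked label is isolated for $\xi'$. Conclude by disjointness and symmetry.

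(c) Let $E$ be the event that no label $i\ge3$ queries $1$ or $2$, or has one of them as its first address. By (L), it depends only on $\xi_3,\dots,\xi_N$. Therefore
\[
\P\big((1,2)\text{ is isolated}\big)\ge\frac{p^2}{N-1}\cdot\frac{N-2}{N-1}\,\P(E),
\]
and it suffices to show that $\P(E)\ge c$.

Reveal $\xi_1,\xi_2$ and all the noises. Then reveal the first addresses of the labels $i\ge3$, and finally their further addresses in the order in which they are queried. Given the past, each of these addresses avoids $\{1,2\}$ with probability $1-2/(N-1)$. Their number is at most $\sum_ia_i^0$. This sum has mean at most $CN$ by \eqref{eq:mom}, and variance at most $CN$ by \eqref{eq:ES} and Lemma~\ref{lem:sums}(b). So it exceeds $C_1N$ with probability at most $C/N$, for a suitable integer $C_1$ depending only on $p$. Padding the sequence with independent draws, we find
\[
\P(E)\ge\Big(1-\frac2{N-1}\Big)^{C_1N}-\frac CN\ge c .\qedhere
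\]
\end{proof}

\subsection{Concentration estimates}

The global fluctuations are measured by
\begin{gather*}
V:=\sum_{t\le T}(\alpha_t-h_t)^2,\qquad\calE_0:=|P-p|+\sqrt V,\\
\calE:=\calE_0+\Big|\frac SN-\mu\Big|+\frac{|I-\E[I]|}N .
\end{gather*}

\begin{Lem}\label{lem:conc}
One has $\|\calE_0\|_r\le C_r/\sqrt N$ for every $r\ge2$, and $\|\calE\|_3\le C\beta^{1/3}/\sqrt N$.
\end{Lem}

\begin{proof}
We apply \eqref{eq:ES}, bounding the differences by \eqref{eq:lip}, Lemma~\ref{lem:iso}(b) and Lemma~\ref{lem:sums}(b). The variables $P$, $I/N$ and $P_{t^-}:=\prod_{s<t}(1-\alpha_s)$ are then within $C_r/\sqrt N$ of their means in $L^r$. The variable $S/N$ is within $C\beta^{1/3}/\sqrt N$ of its mean in $L^3$.

By Lemma~\ref{lem:mart} and \eqref{eq:negl}, the means of $P$, $P_{t^-}$ and $PS/N$ are $p$, $p_{t^-}$ and $m$, up to $O(1/N)$. Since $\|S/N\|_2\le C$,
\[
p\,\E[S/N]=\E[PS/N]+\E[(p-P)S/N]=p\mu+O(N^{-1/2}).
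\]

It remains to bound $V$. Apply \eqref{eq:ES} to the vector of sums $\sum_{t\in D}\alpha_t$, where $D$ runs over a dyadic partition of $(0,T]$. Its differences have Euclidean norm at most $\Delta^0/N$. Letting the mesh tend to $0$, Fatou's lemma gives
\[
\Big\|\Big(\sum_t(\alpha_t-\E[\alpha_t])^2\Big)^{1/2}\Big\|_r\le\frac{C_r}{\sqrt N}.
\]
For the bias, note that $\E[p^N_{t^-}-p^N_t]=p_{t^-}h_t$ by Lemma~\ref{lem:mart}. Hence $\E[P_{t^-}\alpha_t]=p_{t^-}h_t+\eps_t$, where $\sum_t|\eps_t|\le2\P(\Omega_1^c)$. It follows that
\[
p\,\big|\E[\alpha_t]-h_t\big|\le\big|\E[(p_{t^-}-P_{t^-})\alpha_t]\big|+|\eps_t|\le\frac{C\|\alpha_t\|_2}{\sqrt N}+|\eps_t| .
\]
Only countably many $t$ contribute, and $\sum_t\|\alpha_t\|_2^2\le\E[(\sum_t\alpha_t)^2]\le\E[(a_1^0)^2]\le C$. Therefore $\sum_t(\E[\alpha_t]-h_t)^2\le C/N$.
\end{proof}

\subsection{Linearization and the asymptotic variance}

Let $\kappa_i$ be the sum of $1/(1-h_t)$ over the killing times $t\le T$ of label $i$. Define
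\[
w_i:=pY_i-m\kappa_i,\qquad\bar w_i:=w_i-\E[w_i],\qquad W:=\frac1{\sqrt N}\sum_i\bar w_i,
\]
and $s_N^2:=\E[W^2]$. The variable $w_i$ is $\calF_{B_i}$-measurable, and $|w_i|+|\bar w_i|\le Ca_i$.

\begin{Lem}\label{lem:lin}
If $\xi$ and $\xi'$ agree outside $A$, then
\begin{equation}\label{eq:diff}
\Big|G-G'-\sum_{l\in\calT(A)}(w_l-w_l')\Big|\le C\Delta\Big(\calE+\frac\Delta N\Big).
\end{equation}
Moreover $\|Z-W\|_2\le C\beta/\sqrt N$.
\end{Lem}

\begin{proof}
Telescoping gives
\[
P-P'=-\sum_t(\alpha_t-\alpha_t')\prod_{s<t}(1-\alpha_s)\prod_{s>t}(1-\alpha_s').
\]
The coefficient of $\alpha_t-\alpha'_t$ is within $\Delta^0/N$ of $K_t:=\prod_{s\ne t}(1-\alpha_s)$. The identity $(1-h_t)K_t=P+(\alpha_t-h_t)K_t$ shows that $|K_t-p/(1-h_t)|\le\calE_0/p$. Since $\sum_l\kappa_l=N\sum_t\alpha_t/(1-h_t)$, the variable $H:=NP+p\sum_l\kappa_l$ satisfies
\begin{equation}\label{eq:Hdiff}
|H-H'|\le C\Delta^0(\calE_0+\Delta^0/N).
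\end{equation}
Now write
\[
G-G'=P(S-S')+(P-P')S-(P-P')(S-S').
\]
By \eqref{eq:lip}, replacing $P$ by $p$ in the first term and $S$ by $N\mu$ in the second costs at most $\Delta\calE$ each time. The third term is at most $\Delta^2/N$ in absolute value. Together with \eqref{eq:Hdiff}, this proves \eqref{eq:diff}.

For the second claim, use the identity
\[
G-\sum_lw_l=(P-p)(S-N\mu)+\mu H-Nm .
\]
The first term has $L^2$ norm at most $\|P-p\|_6\|S-N\mu\|_3\le C\beta^{1/3}$. Also $\Var(H)\le C$, by \eqref{eq:ES}, \eqref{eq:Hdiff}, and Lemmas~\ref{lem:sums}(b) and~\ref{lem:conc}. Hence $\Var(Z-W)\le C\beta^{2/3}/N$. Finally $\E[Z-W]=O(1/N)$, by Lemma~\ref{lem:mart} and \eqref{eq:negl}.
\end{proof}

\begin{Lem}\label{lem:var}
One has $|s_N^2-\sigma_T^2(\ph)|\le C\beta/\sqrt N$.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:lin} and \eqref{eq:negl}, it suffices to compare \eqref{eq:varid} with \eqref{eq:sigma2}. The random sums in Lemma~\ref{lem:second} are at most $2N$, so the contribution of $\Omega_1^c$ is $O(1/N)$ throughout.

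Let $M^*:=\sup_jM_j^-(\ph^2)$, which dominates $\gamma^N_T(\ph^2)$ and all the $\Gamma_j$. As $\gamma^N_T$ has mass at most $1$, Doob's and Jensen's inequalities give
\[
\|M^*\|_{3/2}\le3\,\|\gamma_T^N(\ph^2)\|_{3/2}\le3\,\E[\gamma^N_T(|\ph|^3)]^{2/3}\le3\beta^{2/3}.
\]
In \eqref{eq:varid}, replace $p^N_T$ by $p$ and $2-\rho_j$ by $2-h_{\theta_j}$. On $\Omega_1$ this costs at most $\E[\calE_0M^*]\le C\beta^{2/3}/\sqrt N$. By \eqref{eq:Jid}, the first three terms of \eqref{eq:varid} therefore add up to $p\gamma_T(\ph^2)-m^2+\calJ+O(\beta/\sqrt N)$.

For the last term, Doob's inequality and Proposition~\ref{pro:wellposed} give
\[
\E\Big[\sup_j|M_j^-(\ph)^2-m^2|\Big]\le C/\sqrt N .
\]
On $\Omega_1$ we have $P\ge p/2$, so $\alpha_t\le1-p/2$ and $\sum_j\rho_j=\sum_t\alpha_t\le\ln(2/p)$. With $\lambda(x):=-\ln(1-x)-x$,
\[
-\ln P=\sum_t\alpha_t+\sum_t\lambda(\alpha_t),\qquad-\ln p=\Lambda+\sum_t\lambda(h_t).
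\]
On $[0,1-p/2]$ we have $|\lambda(x)-\lambda(y)|\le C(x+y)|x-y|$. Hence $|\sum_j\rho_j-\Lambda|\le C\calE_0$ on $\Omega_1$. It follows that $\E\sum_j\rho_jM_j^-(\ph)^2=\Lambda m^2+O(N^{-1/2})$.
\end{proof}

\subsection{Anti-concentration}

We allow the probability space to carry further arrays, independent of $\xi$. Call a random set $\calI$ of isolated pairs \emph{stable} if it is unchanged when the triples $\chi_{il}$, $(i,l)\in\calI$, are replaced by other admissible triples. Let $\calG$ be generated by $\calI$ and by all coordinates of all arrays except these triples.

By stability, an event $\{\calI=\calI_0\}$ is the intersection of the events $\{\chi_{il}\in\calA\}$, $(i,l)\in\calI_0$, with an event that depends only on the other coordinates. So, given $\calG$, the triples of $\calI$ are independent and uniform on $\calA$.

Put $\delta:=\min(p/2,1/8,c_0)$. On $\{\calE\le\delta\}$, we have
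\begin{equation}\label{eq:typical}
P\ge p/2,\qquad|S/N-\mu|\le1/8,\qquad I\ge c_0N .
\end{equation}

\begin{Lem}\label{lem:anti}
Let $\calI$ be stable, $y\in\R$, and $\ell\ge0$ be $\calG$-measurable. On the event $\{|\calI|\ge c_0N/2\}$,
\[
\P\big(|G-y|\le\ell,\ \calE\le\delta\,\big|\,\calG\big)\le C\,\frac{\ell+\beta}{\sqrt N}.
\]
\end{Lem}

\begin{proof}
We work conditionally on $\calG$. By Lemma~\ref{lem:iso}(a), this fixes the histories of all labels outside the pairs of $\calI$. Put $\eps:=p^2/1024$.\medskip

\emph{Case 1: $\Var_{\eta_T}(\ph)\ge\eps$.} Each pair of $\calI$ has no killing with probability at least $p^2$. Condition on which pairs have no killing, and on the triples of the others. Except with probability $C/N$, at least $cN$ pairs have no killing. Their final states are independent with law $\eta_T$, and $P$ is now fixed. If $P\ge p/2$, the event $|G-y|\le\ell$ confines the sum of $\ph$ over these states to an interval of length $4\ell/p$. The bound follows from \eqref{eq:BE}.\medskip

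\emph{Case 2: $\Var_{\eta_T}(\ph)<\eps$.} Then $|\mu|\ge1/2$, and by changing the sign of $\ph$ we may assume $\mu\ge1/2$. The set $E:=\{|\ph-\mu|>1/16\}$ satisfies $\eta_T(E)\le256\eps=p^2/4$. Say that an admissible triple has \emph{type} $k\in\{0,1\}$ if it produces exactly $k$ killings and both final states lie outside $E$. The triples of type $0$ have measure $p^2(1-\eta_T(E))^2\ge p^2/2$. Since $\gamma_t(u_t^2)\ge\gamma_t(u_t)^2=p^2$, those of type $1$ have measure at least
\[
-\int\gamma_t(u_t^2)\,dp_t-2(1-p)\gamma_T(E)\ge\frac{(1-p)p^2}2=:c_1 .
\]
We can therefore sample each triple as follows. With probability $2c_1$ the pair is \emph{active}: we draw one uniform triple of each type and choose between the two with a fair coin. Otherwise we draw from the residual distribution.

Condition on everything but the coins. Except with probability $C/N$, there are at least $cN$ active pairs. Identify an outcome of the coins with the set of active pairs of type $1$. Consider two outcomes that both realize the event of the lemma, the second (with primes) being obtained from the first by adding $d$ pairs. Each additional killing multiplies $P$ by at most $1-1/N$, so $P\ge(1+d/N)P'$. Also $|S-S'|\le d/4$, and $S/N\ge3/8$ by \eqref{eq:typical}. Hence
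\[
2\ell\ge G-G'=(P-P')S+P'(S-S')\ge P'd\Big(\frac38-\frac14\Big)\ge\frac{pd}{16}.
\]
The outcomes that realize the event thus contain no chain with more than $1+32\ell/p$ members. By Erd\H{o}s's inequality (Section~\ref{sec:classical}), their probability is at most $C(1+\ell)/\sqrt N$.
\end{proof}

\subsection{Stein's method}\label{sec:stein}

We now prove Proposition~\ref{pro:reduced}. By \eqref{eq:sigmabounds} and Lemma~\ref{lem:var}, $c\le s_N\le C$. In view of that lemma and \eqref{eq:negl}, it is enough to show that $d_K(Z;s_N)\le C\beta/\sqrt N$.

Fix $z\in\R$, and let $\psi$ be the bounded solution of
\[
s_N^2\psi'(x)-x\psi(x)=\un_{x\le z}-\Phi(z/s_N),
\]
where $\psi'$ is defined at every point by this equation. By Section~\ref{sec:classical}, $|\psi|+|\psi'|\le C$, and $x\psi(x)$ is monotone and bounded. So there is a measure $\nu$ of mass at most $C$ such that
\begin{equation}\label{eq:BV}
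|\psi'(x)-\psi'(x')|\le\nu([x,x'])\qquad\text{for }x\le x'.
\end{equation}
As $\|Z-W\|_2\le C\beta/\sqrt N$, it remains to prove that
\begin{equation}\label{eq:goal}
\E[W\psi(Z)]=s_N^2\,\E[\psi'(Z)]+O(\beta/\sqrt N).
\end{equation}

\emph{Step 1: first resampling.} Let $\xi':=\xi^{B_1}$. By \eqref{eq:resample}, $Z'$ is independent of $\bar w_1$. By symmetry,
\[
\E[W\psi(Z)]=\sqrt N\,\E\big[\bar w_1(\psi(Z)-\psi(Z'))\big]=\E\big[\bar w_1(G-G')\widehat\psi\,\big],
\]
where $\widehat\psi:=\int_0^1\psi'(Z'+v(Z-Z'))\,dv$.

Put $\calT:=\calT(B_1)$ and $\Delta_1:=\Sigma(\xi,B_1)+\Sigma(\xi',B_1)$. We claim that
\begin{equation}\label{eq:D1}
\E[a_1\Delta_1]\le C,\qquad\E[a_1\Delta_1^2]\le C\beta,\qquad\E[a_1\Delta_1\calE]\le C\beta/\sqrt N .
\end{equation}
For $\Sigma(\xi,B_1)$, the first two bounds follow from Lemma~\ref{lem:sums}(a) and symmetry. For $\Sigma(\xi',B_1)$, condition on $\calF_{B_1}$, and use Lemma~\ref{lem:sums}(b) and \eqref{eq:mom}. For the third bound, H\"older's inequality gives
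\[
\E[(a_1\Delta_1)^{3/2}]\le\E[a_1\Delta_1^2]^{3/4}\,\E[a_1^3]^{1/4}\le C\beta,
\]
and we combine this with $\|\calE\|_3\le C\beta^{1/3}/\sqrt N$.

Set $\Xi_l:=\bar w_1w_l\un_{l\in\calT}$ and $\Xi_l':=\bar w_1w_l'\un_{l\in\calT}$. By \eqref{eq:diff} and \eqref{eq:D1},
\begin{equation}\label{eq:step1}
\E[W\psi(Z)]=\sum_l\E\big[(\Xi_l-\Xi_l')\widehat\psi\,\big]+O(\beta/\sqrt N).
\end{equation}
Since $w_l=w_l'$ outside $\calT$, and $w'_l$ is independent of $\bar w_1$,
\begin{equation}\label{eq:step1b}
\sum_l\E[\Xi_l-\Xi_l']=\sum_l\E[\bar w_1w_l]=s_N^2 .
\end{equation}
We also note that $\sum_l(|\Xi_l|+|\Xi_l'|)\le Ca_1\Delta_1$.\medskip

\emph{Step 2: second resampling.} To each of the $2N$ variables $\Xi\in\{\Xi_l,\Xi_l'\}$, attach an array $\zeta$ and a stopping set $A$ of that array:
\[
(\zeta,A):=(\xi,B_1\cup B_l)\ \text{ if }\Xi=\Xi_l,\qquad(\zeta,A):=(\xi',B_l')\ \text{ if }\Xi=\Xi_l' .
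\]
Let $\xi'':=\zeta^A$, built with another independent copy of $\xi$, and put $\Delta_2:=\Sigma(\zeta,A)+\Sigma(\xi'',A)$. By \eqref{eq:resample}, applied twice in the second case, $\xi''$ has the law of $\xi$ and is independent of $(\Xi,A)$. Hence
\begin{equation}\label{eq:step2}
\E[\Xi\,\psi'(Z'')]=\E[\Xi]\,\E[\psi'(Z)].
\end{equation}
We claim that
\begin{equation}\label{eq:D2}
\sum_\Xi\E[|\Xi|\Delta_2]\le C\beta .
\end{equation}
By independence and Lemma~\ref{lem:sums}(b), we may replace $\Sigma(\xi'',A)$ by $C|A|$. The variables $\Xi_l$ then contribute at most
\[
C\,\E\sum_{l\in\calT}a_1a_l\big(\Sigma(\xi,B_1\cup B_l)+b_1+b_l\big)\le C\beta,
\]
by Lemma~\ref{lem:sums}(a) for triples and pairs. For the variables $\Xi'_l$, use $\un_{l\in\calT}\le\sum_{j\in B_1}\un_{j\in B_l'}$, condition on $\calF_{B_1}$, and average over $j$ by symmetry. They contribute at most
\[
C\,\E[a_1b_1]\cdot\frac1N\,\E\sum_lb_la_l\big(\Sigma(\xi,B_l)+b_l\big)\le C,
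\]
by Lemma~\ref{lem:sums}(a) for pairs and \eqref{eq:mom}.\medskip

\emph{Step 3: comparison of $\widehat\psi$ and $\psi'(Z'')$.} Fix $\Xi$ and put $\Delta_*:=\Delta_1+\Delta_2$. Let $\calI$ be the set of pairs that are disjoint from $B_1\cup A$ and isolated for each of $\xi$, $\xi'$ and $\xi''$. By Lemma~\ref{lem:iso}(b) and $|B_1\cup A|\le\Delta_*$,
\[
|\calI|\ge I-3\Delta_* .
\]

Replace the triple, in $\xi$, of a pair of $\calI$ by another admissible triple. The pair is disjoint from the stopping sets $B_1$ and $A$, so these sets do not change. The three arrays therefore change only in this triple. By Lemma~\ref{lem:iso}(a), their isolated pairs and the histories of all other labels do not change either. The clusters of the two labels of the pair are contained in the pair, so these labels do not contribute to $\Delta_*$. Thus $\calI$ is stable, and $\Xi$ and $\Delta_*$ are measurable with respect to its $\sigma$-field $\calG$.

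On $\{\calE\le\delta\}$ we have $|S|\le2N$, so \eqref{eq:lip} shows that $|G-G'|$ and $|G-G''|$ are at most $3\Delta_*$. If moreover $\Delta_*\le c_0N/6$, then $|\calI|\ge c_0N/2$ by \eqref{eq:typical}. By \eqref{eq:BV},
\begin{multline*}
|\widehat\psi-\psi'(Z'')|\le C\un_{\calE>\delta}+C\un_{\Delta_*>c_0N/6}\\
+\un_{|\calI|\ge c_0N/2}\int\un_{\{|Z-y|\le3\Delta_*/\sqrt N,\ \calE\le\delta\}}\,\nu(dy).
\end{multline*}
Multiply by $|\Xi|$ and take expectations, applying Lemma~\ref{lem:anti} with $\ell=3\Delta_*$ to the last term. This gives
\[
\E\big[|\Xi|\,|\widehat\psi-\psi'(Z'')|\big]\le C\,\E[|\Xi|\calE]+\frac C{\sqrt N}\,\E\big[|\Xi|(\Delta_1+\Delta_2+\beta)\big].
\]
By \eqref{eq:D1} and \eqref{eq:D2}, the sum of these bounds over $\Xi$ is at most $C\beta/\sqrt N$. Together with \eqref{eq:step1}, \eqref{eq:step1b} and \eqref{eq:step2}, this proves \eqref{eq:goal}, and hence Proposition~\ref{pro:reduced}.\qed

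\subsection{Proof of the main results}\label{sec:end}

We will use the bound $L_N(\ph)\ge3/(8\sqrt N)$, obtained by restricting the integral to $\{|\widetilde\ph|\ge1/2\}$.

\begin{proof}[Proof of Theorem~\ref{main}]
Normalize $\eta_T(\ph^2)=1$ and put $L=L_N(\ph)$. We may assume $L\le1/2$. Write $\ph=\ph_1+\ph_2$ with $\ph_1=\ph\un_{|\ph|\le\sqrt N}$. Then
\[
\frac{\eta_T(|\ph_1|^3)}{\sqrt N}\le L,\qquad N\eta_T(\ph_2\ne0)\le\sqrt N\,\eta_T(|\ph_2|)\le\eta_T(\ph_2^2)\le L .
\]
So $\ph_1$ satisfies \eqref{eq:H}, and Proposition~\ref{pro:reduced} gives the bound $CL$ for $\ph_1$.

Three errors separate $\ph$ from $\ph_1$. First, on $\Omega_0$ each particle has mass at least $p/(2N)$ under $\gamma^N_T$. By unbiasedness and Markov's inequality,
\[
\P\big(\gamma^N_T(\ph_2)\ne0\big)\le e^{-Np/12}+2N\eta_T(\ph_2\ne0)\le CL .
\]
Second, the centering moves by $\sqrt N|\gamma_T(\ph_2)|\le L$. Third, for every $t\le T$,
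\[
\big|\gamma_t\big((Q^{T-t}\ph)^2\big)-\gamma_t\big((Q^{T-t}\ph_1)^2\big)\big|\le2\sqrt N\gamma_T(|\ph_2|)+\gamma_T(\ph_2^2)\le3L,
\]
so $|\sigma_T^2(\ph)-\sigma_T^2(\ph_1)|\le CL$ by \eqref{eq:sigma2}. Both variances are at least $c$, by \eqref{eq:sigmabounds}. Each error therefore changes the Kolmogorov distance by at most $CL$. The last assertion follows from $\min(1,x)\le x^\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clt}]
Only the converse remains. The set of all isolated pairs is stable. By \eqref{eq:negl} and Lemmas~\ref{lem:iso} and~\ref{lem:conc} for the test function $\un_F$, with probability tending to $1$ the capped and original systems coincide, $P\ge p/2$ and $I\ge c_0N$. Condition as in Case~1 of Lemma~\ref{lem:anti}. With probability tending to $1$, the sum $S$ then consists of a fixed term and of at least $cN$ independent values of $\ph$ under $\eta_T$.

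Let $v_K$ be the variance of $\ph$ under $\eta_T(\,\cdot\mid|\ph|\le K)$. If $\eta_T(\ph^2)=\infty$, then $v_K\to\infty$ as $K\to\infty$. For large $K$, condition further on which of the independent values lie in $[-K,K]$, and on the remaining values. By \eqref{eq:BE}, for every $x>0$,
\[
\limsup_{N\to\infty}\P\big(\sqrt N\,|\gamma^N_T(\ph)-y_N|\le x\big)\le Cx/\sqrt{v_K}.
\]
Letting $K\to\infty$ shows that the sequence is not tight.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eta}]
The first bound is Theorem~\ref{main} for $\ph=\un_F$. For the second, failure has probability at most $(1-p)^N\le CL_N(\bar\ph)$, so we may assume $\eta_T(\ph)=0$ and $\eta_T(\ph^2)=1$. Let $|z|\le\sqrt N$ and $a=z/\sqrt N$. Outside the event of failure,
\[
\sqrt N\,\eta^N_T(\ph)\le z\iff\sqrt N\big(\gamma^N_T(\ph-a)-\gamma_T(\ph-a)\big)\le pz .
\]
The function $F_N(y)=y^2\min(1,|y|/\sqrt N)$ increases with $|y|$, and satisfies $F_N(y-a)\le8F_N(y)+8/\sqrt N$. Since $1\le\eta_T((\ph-a)^2)\le2$, it follows that $L_N(\ph-a)\le CL_N(\ph)$. Theorem~\ref{main} gives
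\[
\big|\P(\sqrt N\,\eta^N_T(\ph)\le z)-\Phi\big(pz/\sigma_T(\ph-a)\big)\big|\le CL_N(\ph).
\]
By \eqref{eq:sigma}, $\sigma_T$ is a seminorm. So \eqref{eq:sigmabounds} yields $|\sigma_T(\ph-a)-\sigma_T(\ph)|\le C|a|$, with both values in $[c,C]$. Replacing $\sigma_T(\ph-a)$ by $\sigma_T(\ph)$ thus costs at most $C|az|e^{-cz^2}\le C/\sqrt N$. The range $|z|>\sqrt N$ follows by monotonicity.
\end{proof}

\section{Appendix}\label{sec:app}

\subsection{Classical inequalities}\label{sec:classical}

\emph{Moments of functions of independent inputs.} Let $H(\xi)$ take values in a Euclidean space, and let $r\ge2$. With a constant independent of the dimension,
\begin{equation}\label{eq:ES}
\|H-\E[H]\|_r\le C_r\sqrt N\,\max_j\big\|H(\xi)-H(\xi^{\{j\}})\big\|_r .
\end{equation}
Indeed, Burkholder's inequality in Hilbert space \cite{B} and Minkowski's inequality give $\|\sum_jd_j\|_r^2\le C_r\sum_j\|d_j\|_r^2$ for martingale differences $d_j$. We apply this to $d_j=\E[H(\xi)-H(\xi^{\{j\}})\mid\xi_1,\dots,\xi_j]$.\medskip

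\emph{Sums of independent variables.} Let $S_n$ be a sum of $n$ i.i.d.\ variables with variance $v>0$ and centered third absolute moment $b$. The Berry--Esseen theorem \cite{Fe} implies, with an absolute constant,
\begin{equation}\label{eq:BE}
\sup_y\P(|S_n-y|\le\ell)\le\frac C{\sqrt n}\Big(\frac\ell{v^{1/2}}+\frac b{v^{3/2}}\Big).
\end{equation}

\emph{Erd\H{o}s's inequality} \cite{E}. A family of subsets of an $n$-element set which contains no chain with more than $d$ members has at most $d\binom n{\lfloor n/2\rfloor}\le d\,2^n/\sqrt n$ members.\medskip

\emph{Stein's equation} \cite[Lemmas 2.2 and 2.3]{CGS}. The bounded solution of $f'(x)-xf(x)=\un_{x\le z}-\Phi(z)$ satisfies $|f|\le1$ and $|f'|\le1$. The function $xf(x)$ is continuous, increasing, and bounded by $1$ in absolute value. The case of variance $s_N^2$ follows by scaling.

\subsection{The Markov property at killing times}

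No strong Markov property is needed, for the following reason.

\begin{Lem}\label{lem:markov}
Let $X^1,\dots,X^N$ be independent copies of $X$, started at time $s\le T$ from given points of $F$, with killing times $\zeta_1,\dots,\zeta_N$. Put $\theta=T\wedge\min_i\zeta_i$. Given the paths up to time $\theta$, the paths after $\theta$ are independent copies of $X$ started from the points $X^i_\theta$.
\end{Lem}

\begin{proof}
On the event that all $\zeta_i$ exceed $T$, this is the Markov property at time $T$. Split the complement according to the smallest $i$ such that $\zeta_i=\theta$, and condition on the whole path $X^i$. The time $\zeta_i$ is then deterministic, $X^i$ stays at $\partial$ after it, and the other paths keep their law. The event in question is determined by those paths up to time $\zeta_i$. Apply the simple Markov property to them at that time.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:counters}}\label{sec:counters}

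Here constants may depend on $r$. Put $\lambda=2/p$. At a stage with time $\theta$, states $x^i$ and counters $e_i$, before or after a branching, set
\[
d_i=e_i^r,\qquad g_i=g_\theta(x^i),\qquad v_i=1+\lambda\big(1-u_\theta(x^i)\big),
\]
and consider the potential
\[
H=H_1+\frac8{pN}H_2,\qquad H_1=\sum_id_ig_i,\qquad H_2=\sum_{i\ne l}d_iv_ig_l .
\]
By \eqref{eq:motion}, a motion step preserves the conditional mean of $H$. Initially $\E[H]\le CN\gamma_T(g)$.

Consider a branching step $j$ with $M_j^-(\un_F)\ge p/2$. Let $D$ be the set of killed labels, $k=|D|$ and $n=N-k$. Then $n\ge Np/2$, and the mean of $u_\theta$ over the survivors is at least $p/2$. So the mean of $v_l$ over the survivors is at most $\lambda$, whereas $v_i=1+\lambda$ and $g_i=0$ for $i\in D$. Put $\bar d=N^{-1}\sum_ld_l$ and $\bar g=n^{-1}\sum_lg_l$. Below, expectations are conditional on $\calF_j^-$, and primes denote values after the branching.

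For $i\in D$, we have $e_i'=e_i+e_J+K$. Here $J$ is a uniform survivor, and $K$ is the sum of the counters of the rejected addresses, which is independent of $J$. The number $R$ of rejections is geometric, with $\P(R\ge1)=(k-1)/(N-1)\le1-p/2$. Hence $\E[R^r]\le C(k-1)/(N-1)$. The rejected addresses are uniform on $D\setminus\{i\}$, so convexity gives $\E[K^r]\le C\bar d$. We also have $\E[d_J]\le C\bar d$ and $\E[d_Jg_J]\le CH_1/N$. From the elementary inequality
\[
d_i'\le\Big(1+\frac1{2\lambda}\Big)d_i+C(d_J+K^r),
\]
we obtain, for $i\in D$,
\begin{gather*}
\E[d_i'v_i']\le d_iv_i-\tfrac12d_i+C\bar d,\qquad\E[g_i']=\bar g,\\
\E[d_i'g_i']\le2d_i\bar g+C(H_1/N+\bar d\,\bar g).
\end{gather*}
Distinct labels choose independently, and survivors do not change. Therefore
\begin{align*}
\E[H_1']-H_1&\le2\bar g\sum_{i\in D}d_i+Ck(H_1/N+\bar d\,\bar g),\\
\E[H_2']-H_2&\le-\frac{n\bar g}2\sum_{i\in D}d_i+CkN\bar d\,\bar g .
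\end{align*}
Since $4n/(pN)\ge2$, the terms in $\sum_{i\in D}d_i$ make a nonpositive contribution to $\E[H']-H$. Moreover $N\bar d\,\bar g\le(H_1+H_2)/n\le CH$. So there is a constant $C_2$ such that
\[
\E[H']\le(1+C_2\rho_j)H\le(1-\rho_j)^{-C_2}H .
\]

Multiply $H$ by the current weight ($\pi_{j-1}$ before the $j$-th branching, $\pi_j$ after it) raised to the power $C_2$, and set the product to $0$ from the first $j$ with $M_j^-(\un_F)<p/2$ onwards. The result is a nonnegative supermartingale. On $\Omega_0$ there are finitely many branchings, and its limit is at least $(p/2)^{C_2}\sum_ie_i^rg(X^i_T)$. Fatou's lemma concludes the proof.\qed

\end{document}
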